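# A regular black lens in five-dimensional Einstein–Maxwell theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Regular, asymptotically flat black holes with lens-space horizons are known in five-dimensional supergravity, where the Maxwell field has a Chern–Simons coupling, whereas the known vacuum candidates are singular. In this paper, we show that the Chern–Simons term is not needed. For every $n\ge2$, we prove that pure Einstein–Maxwell theory admits a stationary, asymptotically flat black hole whose horizon is connected, non-degenerate and of topology $L(n,1)$. There are no conical, orbifold or curvature singularities on or outside the horizon, and no closed time-like curves in the exterior. The solution is obtained by gluing $n$ Taub–NUT centres into the throat of a weakly charged, near-extremal dipole ring.

## 1. Introduction

In four dimensions, the horizon of a stationary, asymptotically flat black hole is a sphere. The black ring [1] shows that this fails in five dimensions. When there are two commuting axial symmetries, the topology can be read off from the rod structure, and Hollands and Yazadjiev [2] found that it is $S^3$, $S^1\times S^2$ or a lens space. A black hole of the last kind is called a black lens.

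The first asymptotically flat candidates were vacuum solutions. Evslin [3] found a static one with naked singularities. Chen and Teo [4] constructed a rotating $L(n,1)$ black lens, and showed that it always has a conical singularity or a naked curvature singularity. Khuri, Weinstein and Yamada [5] later solved the vacuum equations for a large class of rod structures, leaving conical singularities undecided. Lucietti and Tomlinson [6] gave analytic and numerical arguments that these cannot be removed for the rod structure of [4].

Regular examples have come from minimal supergravity. Kunduri and Lucietti [7] found a supersymmetric $L(2,1)$ black lens, and Tomizawa and Nozawa [8] extended it to $L(n,1)$. Formally asymptotically flat lenses supported by Kaluza–Klein matter were given in [9]. Very recently, Armas [10] constructed a non-extremal $L(2,1)$ black lens in minimal supergravity. He conjectured that no vacuum counterpart exists, and asked whether there is a regular black lens in Einstein–Maxwell theory. A non-extremal one cannot be static [11].

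In this paper, we answer this question for all the topologies $L(n,1)$.

**Theorem.** *For every integer $n\ge2$, the five-dimensional Einstein–Maxwell equations, with no Chern–Simons term, have a stationary, asymptotically flat solution with two commuting axial symmetries and rod structure*
$$\partial_\phi\ \big|\ \text{horizon}\ \big|\ \partial_\phi+n\partial_\psi\ \big|\ \cdots\ \big|\ \partial_\phi+\partial_\psi\ \big|\ \partial_\phi\ \big|\ \partial_\psi ,\tag{1.1}$$
*where $\phi,\psi$ have period $2\pi$. The horizon is connected and non-degenerate, with topology $L(n,1)$. The metric and Maxwell field are smooth on and outside it, and the exterior is stably causal.*

We know of no inverse scattering method for the full equations, so we use a gluing construction. The starting point is Emparan's dipole ring [12], which has a long throat near extremality. Its angular momentum keeps the $\psi$-circle large. If the ring is given a small electric charge, however, the Maxwell field in the throat takes over almost all of this angular momentum, and the circle becomes arbitrarily small at the horizon. Taub–NUT centres can then be inserted there as light objects. Each changes the horizon topology, and each is balanced by adjusting a small magnetic flux on it.

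Several of these ideas have precedents. The flow along the throat is a slow version of the attractor mechanism [13], related to the logarithmic angular momentum of charged black holes in three dimensions [14]. Equilibria between Taub–NUT centres and black holes appear in [7,15,16]. Removing conical singularities by degenerating the rod structure and applying a topological argument is the strategy used by Li and Sun [17] for gravitational instantons.

We set up the field equations in Sec. 2. The charged ring is constructed in Sec. 3 and turned into a black lens in Sec. 4. Sec. 5 contains a discussion. The linear analysis and the smoothness of the space-time are treated in the appendices.

## 2. Field equations and rod structure

We take the Lagrangian to be $\mathcal R-\frac34F_{ab}F^{ab}$, and consider fields of the form
$$\begin{aligned}ds^2&=-\frac{\rho^2}{\tau}dt^2+G_{ij}(d\phi^i-\Omega^idt)(d\phi^j-\Omega^jdt)+\frac{e^{2\gamma}}{\tau}(d\rho^2+dz^2),\\ F&=dA_i\wedge(d\phi^i-\Omega^idt)-\frac\rho\tau*d\chi\wedge dt .\end{aligned}\tag{2.1}$$
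Here $\phi^i=(\phi,\psi)$, $\tau=\det G$, and $*$ is the Hodge star of the $(\rho,z)$ half-plane. The field equations reduce to a harmonic map problem (see, e.g., [18]). They hold if $\Phi=(G_{ij},A_i,\chi,Y_i)$, regarded as an axisymmetric map on flat $\mathbb R^3$ minus the $z$-axis, is harmonic for the target metric
$$dl^2=\tfrac12{\rm tr}(G^{-1}dG)^2+\tfrac12(d\ln\tau)^2+3G^{ij}dA_idA_j+\frac{3d\chi^2+G^{ij}\Theta_i\Theta_j}{\tau},\qquad\Theta_i=dY_i-3A_id\chi,\tag{2.2}$$
and if $\Omega^i$ and $\gamma$ are obtained from the quadratures
$$d\Omega^i=\frac\rho\tau G^{ij}*\Theta_j,\qquad\partial\gamma=\frac\rho4\langle\partial\Phi,\partial\Phi\rangle,\qquad\partial=\partial_\rho-i\partial_z .\tag{2.3}$$

By an *isometry* we mean a combination of a $GL(2,\mathbb R)$ change of the angles, constant shifts of $\chi$ and $Y_i$, and the shifts $A_i\to A_i+c_i$, $Y_i\to Y_i+3c_i\chi$. All of these act affinely on $\Phi$.

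**Regular maps.** Near an interior point $z_0$ of a rod, set $(\xi,\eta)=(\rho,z-z_0)$. Near a junction $z_0$, set $\rho=\xi\eta$ and $z-z_0=\pm\frac12(\eta^2-\xi^2)$. Let $p_1=\xi^2$ if $\xi=0$ is an axis rod, and $p_1=1$ otherwise. Define $p_2$ in the same way using $\eta$. We call $\Phi$ *regular* if it can locally be brought by an isometry to the form
$$\begin{aligned}G_{11}&=p_1f_1,&G_{22}&=p_2f_2,&A_1&=p_1f_3,&A_2&=p_2f_4,\\ G_{12}&=p_1p_2f_5,&\chi&=p_1p_2f_6,&Y_1&=p_1^2p_2f_7,&Y_2&=p_1p_2^2f_8.\end{aligned}\tag{2.4}$$
The $f_k$ are required to be smooth and even across the boundary, with $f_1$, $f_2$ and $\tau/p_1p_2$ positive.

The *data* of an axis rod are its orientation $v$ and the constant values of $v^iA_i$, $\chi$ and $Y_i$ on it. Its cone angle is $2\pi\kappa$, where
$$\kappa^2=\lim_{\rho\to0}\frac{\tau\,G(v,v)}{\rho^2e^{2\gamma}}\tag{2.5}$$
is constant along the rod. We show in Appendix B that a regular harmonic map gives a smooth space-time, provided adjacent orientations have determinant $\pm1$ and every $\kappa$ equals one. On the two semi-infinite rods, $\kappa=1$ will follow from the asymptotics.

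The horizon will be the rod $|z|\le\ell$. We use the prolate coordinates
$$\rho^2=(r^2-\ell^2)(1-x^2),\qquad z=rx,\qquad r=\ell\cosh s,\qquad x=\cos\theta ,\tag{2.6}$$
in which the energy is proportional to $\int\big(|\Phi_s|^2+(1-x^2)|\Phi_x|^2\big)\sinh s\,ds\,dx$.

**Norms.** We need norms adapted to a local length scale $\sigma$. We take $\sigma=r$, except near the junctions added in Sec. 4. Cover the half-plane, with bounded overlap, by small balls $B$ of radius comparable to the value $\sigma_B$ of $\sigma$ there. Rescale each ball to unit size, and normalise $\Phi$ on it by an isometry. For all the maps below, this can be done so that the $f_k$ are uniformly bounded, with their derivatives, and uniformly non-degenerate.

A *variation* $V$ is a change of the $f_k$ at fixed rod data. Let $|V|_B$ be its $C^{2,1/2}$ norm on the rescaled ball, and put
$$\|V\|^2=\sum_B\sigma_B(1+r_B)^{\beta_0}|V|_B^2 .\tag{2.7}$$
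The small constant $\beta_0>0$ serves only to improve the decay at infinity. The tension field $\mathcal E(\Phi)$, which vanishes for harmonic maps, is measured in the same way, using $C^{0,1/2}$ and the Laplacian of the rescaled chart. Its linearisation is denoted by $L$.

We say that $\Phi'$ is *$d$-close* to $\Phi$ on a region if, on each normalised ball there, $\Phi'=g(\Phi+V)$ with $|V|_B\le d$ and $g$ an isometry within $d$ of the identity. The ratio of two cone angles is found by integrating (2.3) along a semicircle, so it differs by a factor $1+O(d)$ between maps that are $d$-close there.

**Backgrounds.** The following harmonic maps, and their images under isometries, will be called *backgrounds*:

- Minkowski space.
- The product of time with a multi-Taub–NUT space having $n$ well-separated centres on the axis.
- The boosted magnetic string and its throat, given in (3.3) below, with $J/q$ bounded above and below in the case of the string.

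The following statement is proved in Appendix A.

**(L)** *There are constants $d_*$ and $K$ with the following property. Suppose that space is covered by regions, on each of which $\Phi$ is $d_*$-close to a background. Suppose also that the regions overlap in pairs, in spherical shells of logarithmic width at least $K$ on which $\sigma$ is comparable to the radius. Then $L$ is invertible in the norms (2.7), with a bound independent of the number of regions.*

The nonlinear terms in $\mathcal E(\Phi+V)$ are $O(|V|_B^2)$ on each ball, and $|V|_B\le(\min\sigma)^{-1/2}\|V\|$. The contraction mapping theorem therefore gives:

**(C)** *If (L) applies and $(\min\sigma)^{-1/2}\|\mathcal E(\Phi)\|$ is small enough, there is a regular harmonic map $\Phi+V$ with $\|V\|\le C\|\mathcal E(\Phi)\|$. It is locally unique and depends continuously on parameters.*

## 3. Charged black ring

Write $G=R^2(d\phi+w\,d\psi)^2+(X/R)\,d\psi^2$, and set $A=A_\phi$, $b=A_\psi-wA$, $Y=Y_\psi$ and $Z=Y_\phi$. Then (2.2) becomes
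$$dl^2=3\,\frac{dR^2+dA^2}{R^2}+\frac{dX^2+(dY-3b\,d\chi-w\,dZ)^2}{X^2}+\mathcal O,\tag{3.1}$$
where
$$\mathcal O=\frac1X\Big[R^3dw^2+3R(db+A\,dw)^2+\frac{3d\chi^2}R+\frac{(dZ-3A\,d\chi)^2}{R^3}\Big].\tag{3.2}$$
This is invariant under a simultaneous change of sign of $(w,b,\chi,Z)$, which we call the odd fields. When they vanish, the target is a product of two hyperbolic planes [19]. The string and throat backgrounds lie in this sector:
$$R=H_1\sin\theta,\qquad A=qx,\qquad X=H_2\sin\theta,\qquad Y=Jx .\tag{3.3}$$
For the string, $H_1=r+\sqrt{q^2+\ell^2}$ and $H_2=r+\sqrt{J^2+\ell^2}$. For the throat, $H_1=q$ and $H_2=J$. The sphere of the throat has radius $q$, and its $\psi$-circle has radius $\sqrt{J/q}$.

The throat belongs to a larger family of $s$-independent solutions. With $y={\rm artanh}\,x$, these are
$$(R,A)=q\big({\rm sech}(y+m_1),\tanh(y+m_1)\big),\qquad(X,Y)=J\big({\rm sech}(y+m_2),\tanh(y+m_2)\big),\tag{3.4}$$
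with $\chi=Z=0$ and with $b,w$ constant. We refer to all of them as throats, and call $w$ the twist. Since $\gamma$ is independent of $m_1,m_2$, the cone angles at $x=\pm1$ satisfy
$$\ln(\kappa_+/\kappa_-)=-(3m_1+m_2).\tag{3.5}$$

On a throat, $L$ is proportional to $\partial_s^2+\coth s\,\partial_s-\mathcal L$, where $\mathcal L$ is a self-adjoint operator on the sphere. We show in Appendix A that $\mathcal L\ge0$ when $m_1=m_2=0$, with kernel spanned by the variations of $(m_1,m_2,b,w)$. These four zero modes exist on every throat. By continuity, for small $m_i$ they still span the kernel, and the rest of the spectrum has a positive lower bound.

**The dipole ring.** We use the $N=3$ solution in Eqs. (3.14)–(3.16) of [12], writing its coordinates $x$ and $-1/y$ as $\tilde x$ and $u\in[\nu,1]$. The overall scale is chosen so that the angles have period $2\pi$. The odd fields vanish, and
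$$\begin{aligned}R&=\frac{(u+\mu)\sqrt g}{(1+\tilde xu)(1-\mu\tilde x)},&A&=q\,\frac{\tilde x-\mu}{1-\mu\tilde x},\\ X&=\frac{(1-u)\Pi\sqrt g}{(1+\tilde xu)^3(1+\lambda\tilde x)},&\frac{\partial Y}{\partial\tilde x}&=\frac{C_0(1-u)^2[(1+\tilde xu)\Pi_u-2\tilde x\Pi]}{(1+\tilde xu)^3(1+\lambda\tilde x)^2}.\end{aligned}\tag{3.6}$$
Here $g=(1-\tilde x^2)(1+\nu\tilde x)$, $q^2=\mu(\mu+\nu)/(1-\mu^2)$, $C_0^2=\lambda(\lambda-\nu)(1+\lambda)/(1-\lambda)$, and $\Pi$ is the polynomial
$$\Pi=\frac{u(1+u)(u-\nu)(1+\lambda\tilde x)^2-C_0^2(1-u)(1+\tilde xu)^2}{u-\lambda}.$$
The relation to (2.6) is
$$\ell=\frac\nu2,\qquad r-\ell=\frac{u-\nu}{1+\tilde xu},\qquad x=\frac{\tilde x+u}{1+\tilde xu}.$$
The rod structure is $\partial_\phi\,|\,\text{horizon}\,|\,\partial_\phi\,|\,\partial_\psi$, and $Y=\pm J_0$ at $x=\pm1$, with $J_0=C_0/(1-\lambda)$.

We trade $\lambda$ for the parameter
$$c=3\,{\rm artanh}\,\mu-{\rm artanh}\,\lambda ,$$
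which is the value of $\ln\kappa$ on the finite axis rod at $\nu=0$. We take $\mu$ small, $|c|\le\mu$ and $\ell\ll\mu^2$. Then $\Pi=(u+\lambda)(1+O(u+\mu))$ for small $u$, and $\Pi=u(1+u)(1+O(\mu/u))$ for $u\gg\mu$. It follows from (3.6) that the ring is:

- $O(\mu/u)$-close to Minkowski space for $u\gg\mu$;
- $O(u+\mu)$-close to the string for $u\ll1$;
- $O(u/\mu)$-close, for $u\ll\mu$, to the throat with $J=J_0$, $m_1=-{\rm artanh}\,\mu$ and $m_2={\rm artanh}\,\lambda$.

In particular, (L) applies to it.

**The flow along the throat.** We now add an electric charge and a second angular momentum, by changing the rod data to
$$\chi=\pm Q,\qquad Z=\pm jqQ\qquad\text{at }x=\pm1,\qquad|j|\le5\mu .$$
The other rod data are kept fixed. If the solution is near a throat at some value of $s$, then (3.1) shows that this throat has
$$J=J_0-3bQ-wjqQ .\tag{3.7}$$
A drift in $b$ therefore changes the size of the circle. We first compute the drift, and then prove that exact solutions follow it.

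Use isometries to set $q=J=1$, and linearise in the odd fields about (3.4), at large $s$. We seek a solution of unit charge in which $\chi$ and $Z$ depend only on $x$, while $b$ and $w$ are functions of $x$ plus $\dot b\,s$ and $\dot w\,s$. The equations are
$$\begin{gathered}(\pi_Z-w)_x=0,\qquad(\pi_\chi-A\pi_Z-b)_x=0,\qquad(\pi_b)_x+\frac RX(\dot b+A\dot w)+\chi_x=0,\\(\pi_w)_x+3A_x\pi_b+\frac{R^3}X\dot w+Z_x-3A\chi_x=0,\end{gathered}$$
where
$$(\pi_\chi,\pi_Z,\pi_b,\pi_w)=\frac{1-x^2}X\Big(\frac{\chi_x}R,\ \frac{Z_x-3A\chi_x}{R^3},\ R(b_x+Aw_x),\ R^3w_x\Big).$$
The two solvability conditions for $\mathcal L$ determine the constants $\dot b$ and $\dot w$, because their coefficients form the Gram matrix of the two odd zero modes. So a solution exists, is unique up to constants in $b$ and $w$, and depends smoothly on $(m_1,m_2,j)$.

Let $m=|m_1|+|m_2|+|j|$. To first order in $m$ we have $R=(1-m_1x)\sin\theta$, $A=x+m_1(1-x^2)$ and $X=(1-m_2x)\sin\theta$. Substitution shows that, up to $O(m^2)$,
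$$\begin{gathered}\dot b=-1,\qquad\dot w=\tfrac35(m_1+m_2-j),\qquad b_x=-\tfrac12m_2,\qquad w_x=0,\\ \chi_x=1-(m_1+\dot w)x,\qquad Z_x-3A\chi_x=(\tfrac32m_2-\dot w)(1-x^2).\end{gathered}\tag{3.8}$$

The drift of $m_1$ is of second order in the charge, and comes from an exact identity. In the hyperbolic $(R,A)$ plane, let $\mathcal K$ generate translations along the geodesic $R^2+A^2=1$. On the geodesic, $\mathcal K=-RA\,\partial_R+R^2\partial_A$. Varying (3.1) along $\mathcal K$ and integrating over $x$ gives
$$\frac{dI}{ds}+I\coth s=\frac1{12}\int_{-1}^1\mathcal K\mathcal O\,dx,\qquad I=\frac12\int_{-1}^1\langle\partial_s(R,A),\mathcal K\rangle\,dx .\tag{3.9}$$
The inner product is that of $(dR^2+dA^2)/R^2$, and $\mathcal K$ differentiates the coefficients in (3.2). The fluxes through the two axes are equal and cancel.

Let $\hat y$ be the arc length of the orthogonal projection of $(R,A)$ onto the geodesic. Up to terms cubic in the deviation from a throat, $I$ is the $s$-derivative of the average of $\hat y-y$, which equals $m_1$ on a throat. On the solution (3.8), the terms in $\mathcal K\mathcal O$ coming from $\partial_R$ cancel at first order, while those from $\partial_A$ give
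$$\mathcal K\mathcal O=-6(1-x^2)\big[\dot w+(\tfrac32m_2-\dot w)\big]+O(m^2)=-9m_2(1-x^2)+O(m^2).$$

Restoring $q$, $J$ and $Q$, and using (3.5) and (3.7), we arrive at the flow
$$\begin{gathered}\frac{dJ}{ds}=\frac{Q^2}q\big(3+O(m^2)\big),\qquad\frac{dm_1}{ds}=-\frac{Q^2}{qJ}\big(m_2+O(m^2)\big),\\ \frac{dw}{ds}=\frac{3Q}{5q^2}\big(m_1+m_2-j+O(m^2)\big),\qquad 3m_1+m_2=-c .\end{gathered}\tag{3.10}$$
The remainders are definite smooth functions of $(m_1,m_2,j)$.

Start this flow at $s_0=\ln(1/\ell)$ with the values of the extremal dipole ring, and follow it inward. Since $dm_2/ds$ is a positive multiple of $m_2+O(m^2)$, the bound $|m_2|\le5\mu$ is preserved. Hence $|m_1|\le2\mu$ and $|m_1+m_2|<4\mu$. Meanwhile $J$ decreases at a rate bounded below.

Given a small $\varepsilon>0$, there is thus a unique $Q=Q_*>0$ for which $J$ reaches $\varepsilon^2q^3$ at $s=0$. It is continuous in $(c,j)$, and $Q_*^2s_0$ has a positive limit as $\ell\to0$. In particular, $Q_*\to0$. On the faces $j=\pm5\mu$, the derivative $dw/ds$ has a fixed sign, so $w(0)$ is of order $\pm1/Q_*$.

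**Existence.** We fix a small $\ell$ and raise $Q$ from $0$ to $Q_*$. In the rest of this section, $o(1)$ refers to $\ell\to0$ at fixed $\mu$ and $\varepsilon$, uniformly in $(c,j,Q)$. Constants multiplying $Q$ or $Q_*$ may depend on $\mu$ and $\varepsilon$.

Let $\Phi_{\rm ref}$ be the dipole ring with $\chi=Qf(x)$ and $Z=jqQf(x)$, where $f=\pm1$ near $x=\pm1$. It has the required rod data, and $\|\mathcal E(\Phi_{\rm ref})\|=O(Q)$. For a solution $\Phi$, let $d(s)$ be the least $d$ for which $\Phi$ is $d$-close on $|s'-s|\le1$ to a throat obeying (3.7).

Fix a small constant $d_0$, and take $\mu\ll d_0$. Choose $r_0$, a small multiple of $\mu$, so that the dipole ring is $d_0/4$-close to its own throat for $r\le3r_0$. Consider the conditions:

(a) $\|\Phi-\Phi_{\rm ref}\|<\infty$, and $\Phi$ is $d_0$-close to the dipole ring for $r\ge r_0$.

(b) For $r\le r_0$, we have $d(s)\le d_0$, with $|m_i|\le d_0$ and $J\ge\frac12\varepsilon^2q^3$.

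They hold at $Q=0$. When they hold, $\Phi$ is $O(Kd_0)$-close to a single background on each interval of length $3K$ in the throat, so (L) applies. By (C), the solution can then be continued in $Q$ by a step that does not depend on $Q$. It therefore suffices to show that (a) and (b) imply strictly stronger bounds. We do so in three steps.

*First, $\Phi$ approaches the family of throats as one moves inward.* Let $D$ be the supremum of $d$ over a window $|s'-s|\le K'$ lying in $r\le r_0$. Take the best throat at $s$, corrected by $O(Q)$ to have the right rod data. On the window, $\Phi$ differs from it by a variation $V=O(K'D+Q)$, and
$$V_{ss}+V_s\coth s-\mathcal LV=O(D^2+Q),$$
with constants depending on $K'$.

The $L^2(S^2)$ norm of the part of $V$ orthogonal to $\ker\mathcal L$ is a subsolution of this equation, with $\mathcal L$ replaced by the spectral gap. By the maximum principle, its boundary values are damped at the centre of the window by $e^{-\beta K'}$, for some $\beta\in(0,1)$.

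The $s$-derivative of the part of $V$ in the kernel obeys a first-order equation with integrating factor $\sinh s$. Its value at the inner end of the window is therefore damped by $e^{-K'}$. If the window reaches $s=0$, there is no inner boundary contribution, by regularity. The remaining constant element of the kernel is absorbed by changing the throat.

The local estimate (A.3) now gives
$$d(s)\le CK'e^{-\beta K'}D+C_{K'}D^2+O(Q).$$
For $K'$ large and $d_0$ small, this is at most $D/2+O(Q)$. Iterating, we obtain for some $\beta'>0$
$$d(s)\le Cd_0(r/r_0)^{\beta'}+O(Q).\tag{3.11}$$

*Second, the outer region is hardly disturbed.* Summing (3.11) over $s$ shows that $\Phi$ is $O(d_0)$-close to $\Phi_{\rm ref}$ on all of $r\ge Q_*^2$. Let $V$ be their difference, cut off between $r=Q_*^2$ and $r=2Q_*^2$. The cut-off and $\mathcal E(\Phi_{\rm ref})$ each contribute $O(Q_*)$ to $\|LV\|$, and the nonlinear terms contribute $O(d_0)\|V\|$. By (L), $\|V\|=O(Q_*)$.

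Thus $\Phi$ is $o(1)$-close to the dipole ring for $r\ge Q_*$, and $\ln\kappa=c+o(1)$ on the finite axis rod. Since $\kappa$ is constant along each rod, (3.5) gives $3m_1+m_2=-c+o(1)$ throughout $r\le Q_*$.

*Third, the parameters follow the flow.* Define $b(s)$, $w(s)$ and $m_1(s)$ as the averages over $x$ of $b$, $w$ and $\hat y-y$. They agree with the parameters of the best throat up to $O(d)$. Discard two intervals of length $O(|\ln Q_*|)$, one at the horizon and one just below $r=Q_*$. By (3.11), the parameters change by $o(1)$ across these intervals, and $d=O(Q_*)$ between them.

Centre the solution at any sequence of points in this middle range, subtract the throat, and divide by $Q_*$. By the local estimates, a subsequence of the odd parts converges to a solution of the linearised equations on the whole cylinder. The limit has bounded $s$-derivative and bounded component orthogonal to the kernel. Its difference from the appropriate multiple of the solution (3.8) is a variation with the same properties, so it is constant by the argument of the first step.

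Hence the differentials of the odd fields are $Q$ times those of the linear solution, up to $o(Q_*)$. This gives the equations for $J$ and $w$ in (3.10), with errors $o(Q_*^2)$ and $o(Q_*)$ respectively. It also determines the right-hand side of (3.9) up to $o(Q_*^2)$. Integrating (3.9), whose homogeneous solution decays like $e^{-s}$, gives the equation for $m_1$ with error $o(Q_*^2)$.

The throat has length $O(Q_*^{-2})$. By Gronwall's inequality, $(m_i,J,Q_*w)$ therefore follow (3.10) up to $o(1)$. We conclude that (a) and (b) hold with $d_0/2$ in place of $d_0$ and with $J\ge\frac34\varepsilon^2q^3$. The continuation thus reaches $Q=Q_*$. By local uniqueness, the result is continuous in $(c,j)$.

In summary, for small $\mu$ and $\varepsilon$, and then sufficiently small $\ell$, there is a continuous family of regular harmonic maps $\Phi_{\rm ring}$, labelled by $|c|\le\mu$ and $|j|\le5\mu$, with the following properties.

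1. The hypotheses of (L) hold, with constants independent of $\mu$, $\varepsilon$ and $\ell$.
2. On the finite axis rod, $\ln\kappa=c+o(1)$.
3. For $r\le4\ell$, the map is $o(1)$-close to a throat with $m_i=O(\mu)$, $J=\varepsilon^2q^3$ and twist $w_H=w(0)$.
4. On the faces $j=\pm5\mu$, we have $w_H\to\pm\infty$ as $\ell\to0$.

## 4. Charged black lens

We now insert the Taub–NUT centres. We rescale $(\rho,z)$, and the norm with them, so that $\ell=1$. The small parameters are chosen in the following order: first a number $\delta$ depending only on $n$, then $\mu\le\delta^2$, then $\varepsilon$, and finally the original $\ell$. Constants are independent of all four unless indicated.

Introduce the Killing vector
$$k=\partial_\psi-(w_H+\varepsilon)\partial_\phi .\tag{4.1}$$
Near the horizon it has twist $-\varepsilon$, and its length on the axis is approximately $\varepsilon q$. For now it need not have closed orbits.

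In angles dual to the basis $(\partial_\phi,k)$, write $G=S^2(d\psi'+\omega\,d\phi')^2+T^2d\phi'^2$. Shift $\chi$ and $Y_i$ to vanish at $x=1$, and use the variables
$$\ln T,\quad\ln S,\quad\omega,\quad A_k,\quad\tilde A=A_\phi-\omega A_k,\quad\chi,\quad Y_k,\quad\tilde Y=Y_\phi-\omega Y_k-3\tilde A\chi .\tag{4.2}$$
The target metric becomes
$$\begin{aligned}dl^2={}&(d\ln T^2S)^2+3\frac{dS^2+dA_k^2}{S^2}+\frac{S^2d\omega^2+3(d\tilde A+A_kd\omega)^2}{T^2}\\&+\frac{3d\chi^2}{S^2T^2}+\frac{(dY_k-3A_kd\chi)^2}{S^4T^2}+\frac{(d\tilde Y+Y_kd\omega+3\chi\,d\tilde A)^2}{S^2T^4}.\end{aligned}\tag{4.3}$$
Translations of $\omega$ and $\tilde A$ are isometries. They change the orientation and the magnetic potential of a rod.

**The solution.** The centres are placed at
$$z_i=\frac2{\sqrt3}+10\,i\,\delta^2,\qquad i=1,\dots,n .$$
Let $(r_i,\theta_i)$ be polar coordinates about $z_i$. Near the centres we take $\sigma=\varepsilon+\min_ir_i$. Define
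$$\varepsilon_i=\frac{\rho S}{2T}\Big|_{z_i}=\frac\varepsilon2\sqrt{z_i^2-1}\,\big(1+O(\mu)\big).$$

Normalise $\Phi_{\rm ring}$ at $z_i$ by scaling the two angles and shifting $A_i$, so that $T/\rho=S=1$ and $A_k=\tilde A=0$ there. It is then $O(r_i)$-close to the flat map $T=\rho$, $S=1$. In this frame, let $N_i$ be the following displacement of the variables (4.2):
$$\begin{gathered}\Delta\ln T=-\Delta\ln S=\tfrac12\ln U_i,\qquad\Delta\omega=\varepsilon_i(\cos\theta_i-1),\\ \Delta A_k=e_i(U_i^{-1}-1),\qquad\Delta\tilde A=e_i\,\Delta\omega,\qquad U_i=1+\frac{\varepsilon_i}{r_i}.\end{gathered}\tag{4.4}$$
The $e_i$ are free parameters with $|e_i|\le\delta$.

Adding $N_i$ to the flat map gives Taub–NUT space. Up to gauge, its Maxwell potential is $e_iU_i^{-1}(d\psi'+\omega\,d\phi')$. This is a Killing one-form of a Ricci-flat metric, so it solves Maxwell's equations. The only error is its back-reaction, which is quadratic in $e_i$. By the choice of $\varepsilon_i$, the orientation of the rod below $z_i$ exceeds that of the rod above by exactly $k$.

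Our approximate solution is
$$\Phi_0=\Phi_{\rm ring}+\zeta\sum_iN_i ,$$
where the cut-off $\zeta$ equals one near the segment $\{x=1,\ r\le2\}$ and is supported in $\{x>0,\ r<3\}$. The sum is well defined because the normalising isometries act affinely on (4.2). For $r_i<2\varepsilon$, we also cut off the deviation of $\Phi_{\rm ring}+\sum_{l\ne i}N_l$ from the flat map with the same rod data. This deviation is $O(\varepsilon/\delta^2)$ there. The map $\Phi_0$ is then regular, with rod structure
$$\partial_\phi\ \big|\ \text{horizon}\ \big|\ \partial_\phi+nk\ \big|\ \cdots\ \big|\ \partial_\phi+k\ \big|\ \partial_\phi\ \big|\ \partial_\psi .\tag{4.5}$$

On a ball of size $\sigma$, each $N_i$ is $O(\varepsilon/\sigma)$ and the ring deviates from the flat map by $O(\sigma)$. It follows that
$$|\mathcal E(\Phi_0)|_B\le C\,\frac{\delta^2\varepsilon^2}{\sigma^2}+C\varepsilon+C_\delta\frac{\varepsilon^2}\sigma\tag{4.6}$$
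for $r<3$, while the tension vanishes elsewhere. The three terms come from the back-reaction of the flux, the interaction with the ring (including $\zeta$), and the interaction between centres. For small $\varepsilon$, this gives $\|\mathcal E(\Phi_0)\|\le C\delta^2\varepsilon^{1/2}$.

On a ball of small fixed radius about the cluster of centres, $\Phi_0$ is $d_*$-close to a multi-Taub–NUT background. At distances greater than $C\delta^2$ from the cluster, it is $O(\varepsilon/\delta^2)$-close to the ring. These regions overlap in a shell of large logarithmic width when $\delta$ is small. Hence (L) and (C) apply, and there is an exact regular solution
$$\Phi=\Phi_0+V,\qquad\|V\|\le C\delta^2\varepsilon^{1/2},\tag{4.7}$$
depending continuously on $(c,j,e_1,\dots,e_n)$.

**Conical singularities.** Set $\alpha=\gamma-\ln(T^2S/\rho)$. By (2.5), $\alpha=-\ln\kappa$ on each finite axis rod in (4.5). By (2.3),
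$$\partial\alpha=\frac\rho4\langle\partial\Phi,\partial\Phi\rangle',\tag{4.8}$$
where the prime means that $T^2S$ is replaced by $T^2S/\rho^2$ in the first term of (4.3). The right-hand side vanishes to second order at the flat map.

For any regular map, let $\Gamma_\varrho$ be the integral of the one-form on the right of (4.8) along semicircles about $z_i$, from below to above, smoothly averaged over radii between $\varrho$ and $2\varrho$. For the exact solution,
$$\Gamma_{\delta^2}(\Phi)=\ln(\kappa_{\rm below}/\kappa_{\rm above}).$$

We first evaluate $\Gamma_{\delta^2}(\Phi_0)$. The ring alone contributes zero. Terms quadratic in the $N_l$ are $O(\varepsilon^2/\delta^4)$. Up to $O(\delta^2\varepsilon)$, the remaining terms are bilinear in the leading parts of the ring's deviation and of the $N_l$. They are of two kinds:

- A term $a\,df^2$ in (4.3), with $f=gz-M/r_l$, contributes $\frac12aMg\cos\theta_l$ to $\alpha$.
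- A term $a\,df^2/\rho^2$, with $f=\frac12g\rho^2+M\cos\theta_l$, also contributes $\frac12aMg\cos\theta_l$.

Only for $l=i$ does $\cos\theta_l$ differ between the two ends of the semicircle. Reading off $M$ from (4.4), we find
$$\Gamma_{\delta^2}(\Phi_0)=\varepsilon_i\Big[\partial_z\ln\frac{\rho S}T+\partial_\rho^2\omega+3e_i\big(\partial_zA_k+\partial_\rho^2\tilde A\big)\Big]+O(\delta^2\varepsilon).$$
The derivatives are those of the normalised ring at $z_i$. By property 3 of Sec. 3, they can be computed up to $O(\mu)$ from the throat (3.3) with twist $-\varepsilon$:
$$\partial_z\ln\frac{\rho S}T=\frac{z_i}{z_i^2-1},\qquad\partial_\rho^2\omega=\frac{-2}{\sqrt{z_i^2-1}},\qquad\partial_zA_k=0,\qquad\partial_\rho^2\tilde A=\frac{-1}{\sqrt{z_i^2-1}} .$$
Therefore
$$\Gamma_{\delta^2}(\Phi_0)=\frac\varepsilon2\Big[\frac{z_i}{\sqrt{z_i^2-1}}-2-3e_i+O(\delta^2)\Big].\tag{4.9}$$
The three terms represent the weight of the centre, the Kaluza–Klein magnetic force due to the twist, and the force of the dipole field on the flux. The first two cancel up to $O(\delta^2)$ by our choice of $z_i$.

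We must also show that $V$ contributes only $O(\delta^2\varepsilon)$. Express $V$ in the variables (4.2), so that it is also a variation of $\Phi_{\rm ring}$ for $2\varepsilon\le r_i\le2\delta^2$. Let $\Gamma'_\varrho$ be the linearisation of $\Gamma_\varrho$ at the ring. At $r_i\sim\delta^2$, (4.7) gives $|V|_B^2\le C\delta^2\varepsilon$, so
$$\Gamma_{\delta^2}(\Phi)-\Gamma_{\delta^2}(\Phi_0)=\Gamma'_{\delta^2}V+O(\delta^2\varepsilon).$$

The one-form in (4.8) vanishes along the axis, and its exterior derivative is $\frac12\rho\langle\mathcal E,\partial_z\Phi\rangle\,d\rho\wedge dz$. We linearise this identity at the ring, for which $\partial_z\Phi$ is bounded. Stokes' theorem gives
$$|\Gamma'_{\delta^2}V-\Gamma'_{2\varepsilon}V|\le C\sum\sigma_B|L_{\rm ring}V|_B ,$$
where the sum is over the balls between the two radii. Since $\Phi_0+V$ is harmonic,
$$|L_{\rm ring}V|_B\le C|\mathcal E(\Phi_0)|_B+C\big(\varepsilon/\sigma_B+|V|_B\big)|V|_B .$$
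The first term contributes $O(\delta^2\varepsilon)$ to the sum, by (4.6). By the Cauchy–Schwarz inequality, the others contribute $O(\varepsilon^{1/2}\|V\|+\|V\|^2)=O(\delta^2\varepsilon)$. Finally, $\Gamma'_{2\varepsilon}V=O(\delta^2\varepsilon)$, because at that radius the ring is $O(\varepsilon)$-close to the flat map and $|V|_B=O(\delta^2)$. Hence, at each $z_i$,
$$\ln(\kappa_{\rm below}/\kappa_{\rm above})=-\tfrac32\varepsilon\big(e_i+O(\delta^2)\big).\tag{4.10}$$

We now use the Poincaré–Miranda theorem. It states that a continuous map from a box in $\mathbb R^N$ to $\mathbb R^N$ has a zero if each component takes opposite signs on the corresponding pair of opposite faces. On the box $|c|\le\mu$, $|j|\le5\mu$, $|e_i|\le\delta$, consider the following $n+2$ functions:

- The value of $\ln\kappa$ on the last finite rod. It can be evaluated in the outer region, where $V$ tends to zero with the original $\ell$. It equals $c+o(1)$, and so has opposite signs on $c=\pm\mu$.
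- The quantity $w_H+\varepsilon$. It has opposite signs on $j=\pm5\mu$, by property 4 of Sec. 3.
- The $n$ quantities (4.10). For small $\delta$, the $i$th has opposite signs on $e_i=\pm\delta$.

These functions therefore have a common zero. At this point $k=\partial_\psi$, so (4.5) becomes (1.1), and $\kappa=1$ on every axis rod.

**Global structure.** Adjacent orientations in (1.1) have determinant $\pm1$, so there are no orbifold singularities. By Appendix B, the space-time is asymptotically flat, and smooth on and outside a non-degenerate horizon. The two rods that meet the horizon have orientations $\partial_\phi$ and $\partial_\phi+n\partial_\psi$, so its topology is $L(n,1)$ [2]. Finally, $g^{tt}=-\tau/\rho^2$ is negative throughout the exterior, including the axes. Thus $t$ is a time function, and there are no closed time-like curves. This completes the proof of the theorem.

## 5. Discussion

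We have shown that five-dimensional Einstein–Maxwell theory has regular, asymptotically flat black lenses with connected horizons of every topology $L(n,1)$. A single Maxwell field and $n$ additional axis rods are thus enough to avoid both kinds of singularity found in [4]. In comparison with [7,8,10], no Chern–Simons term is needed, and the horizon is non-extremal for every $n$.

Both the dipole field and the electric charge are used. Together they move the angular momentum from the horizon into the throat, where it still balances the ring but no longer inflates the horizon circle. The construction therefore does not bear on the conjectured non-existence of vacuum black lenses [10].

Our solutions are not given in closed form. They lie in a corner of parameter space where the temperature is very low and the scales are widely separated. It would be interesting to follow them away from this corner, and to study their stability. Our centres all change the rod orientation by the same vector, so the method does not reach the more general topologies $L(p,q)$. It also leaves open whether the simpler rod structure of [4] can be balanced in Einstein–Maxwell theory.

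## A. Linear analysis on the backgrounds

**Local estimates.** The harmonic map equations of (2.2) are
$$\begin{aligned}{\rm div}(\tau^{-1}G^{ij}\Theta_j)&=0,\\ {\rm div}(\tau^{-1}\nabla\chi)&=\tau^{-1}G^{ij}\Theta_i\cdot\nabla A_j,\\ {\rm div}(G^{ij}\nabla A_j)&=-\tau^{-1}G^{ij}\Theta_j\cdot\nabla\chi,\\ {\rm div}(G^{ik}\nabla G_{kj})&=-G^{ik}(3\nabla A_k\cdot\nabla A_j+\tau^{-1}\Theta_k\cdot\Theta_j)+\delta^i_j(G^{kl}\nabla A_k\cdot\nabla A_l-\tau^{-1}|\nabla\chi|^2).\end{aligned}\tag{A.1}$$
Substituting (2.4) and solving for the second derivatives gives a system of the form
$$\Delta_kf_k+\sum_l\big(B_{kl}\,\xi^{-1}\partial_\xi+B'_{kl}\,\eta^{-1}\partial_\eta\big)f_l=E_k(\xi,\eta,f,\nabla f).\tag{A.2}$$
The $E_k$ are smooth and preserve evenness, and $B,B'$ are smooth even functions of position and smooth functions of $f$. At a junction,
$$\Delta_k=\partial_\xi^2+\frac{1+2a}\xi\partial_\xi+\partial_\eta^2+\frac{1+2a'}\eta\partial_\eta .$$
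Here $\xi^{2a}\eta^{2a'}$ is the prefactor of $f_k$ for $k\ge3$, while $a=a'=0$ for $k=1,2$. At an interior point of a rod, the terms in $\eta^{-1}$ are absent. At the centre of the chart, $B$ and $B'$ are strictly triangular when the $f_k$ are ordered by $a+a'$.

Each $\Delta_k$ is a Euclidean Laplacian acting on rotationally symmetric functions. Moreover, $\xi^{-1}\partial_\xi$ maps even functions in $C^{p+2,1/2}$ boundedly to $C^{p,1/2}$. We may therefore apply the ordinary Schauder estimates to one component after another, absorbing the non-triangular coefficients on a small ball. After interpolation, this gives
$$|V|_B\le C\big(|LV|_{2B}+\sigma_B^{-3/2}\|V\|_{L^2(2B)}\big),\tag{A.3}$$
where the $L^2$ norm uses the target metric and the volume of $\mathbb R^3$. The same argument in higher Hölder spaces shows that $C^{2,1/2}$ solutions of (A.2) are smooth, with uniform bounds.

**Positivity.** We claim that on each background,
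$$-\int\langle V,LV\rangle\ge c_0\int\big|\nabla|V|\big|^2\tag{A.4}$$
for compactly supported variations, with a uniform $c_0>0$.

On Minkowski and multi-Taub–NUT space, the variations of $G$, $A$, $\chi$ and $Y$ decouple. The target of $G$ has non-positive curvature, which gives (A.4) for that block. Each of the other blocks has second variation proportional to $\int M^{ab}\nabla h_a\cdot\nabla h_b$, with $M=G^{-1}$, $\tau^{-1}$ or $\tau^{-1}G^{-1}$. In each case ${\rm div}(M^{-1}\nabla M)=0$. An integration by parts turns the second variation into
$$\int|Dh|^2+\tfrac14|M^{-1}\nabla M\,h|^2,$$
where $D=\nabla+\frac12M^{-1}\nabla M$ is a metric connection. This implies (A.4).

On the backgrounds (3.3), the even and odd variations decouple. The even target has non-positive curvature, so (A.4) holds for it. For the odd variations, scale $q$ to one, so that $H_1\ge1$ and $H_2\ge J$. Put $a=b+xw$ and $\vartheta=Z_x-3x\chi_x$. The second variation is
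$$\int\Big[\mathcal O-\frac{2J}{H_2^2}(3a\chi_x+w\vartheta)\Big]dr\,dx,\tag{A.5}$$
where the differentials in $\mathcal O$ are contracted as in the energy below (2.6).

Expand in Legendre polynomials, with terms $a_lP_l$, $w_lP_l'$, $\chi_l(1-x^2)P_l'$ and $\vartheta_l(1-x^2)P_l'$, and let $\Lambda=l(l+1)$. Up to the factor $H_2^{-1}\int P_l^2dx$, the angular part of (A.5) is $\mathcal M+\mathcal N+\mathcal C$, where
$$\begin{gathered}\mathcal M=H_1^3\Lambda(\Lambda-2)w_l^2+3H_1\Lambda(a_l-w_l)^2,\qquad\mathcal N=\frac{3\Lambda^2\chi_l^2}{H_1}+\frac{\Lambda\vartheta_l^2}{H_1^3},\\ \mathcal C=\frac{2J\Lambda}{H_2}(3a_l\chi_l-w_l\vartheta_l).\end{gathered}$$
For $l\ge2$, the Cauchy–Schwarz inequality and $a_l^2\le2(a_l-w_l)^2+2w_l^2$ give
$$\mathcal C^2\le4(3H_1a_l^2+H_1^3\Lambda w_l^2)\,\mathcal N\le2\mathcal M\mathcal N .$$
For $l=1$, the vanishing of $\chi$ and $Z$ at $x=\pm1$ gives $\vartheta_1=3\chi_1$. Then $\mathcal C^2\le144\chi_1^2(a_1-w_1)^2\le2\mathcal M\mathcal N$. For $l=0$, all three terms vanish. In every case
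$$|\mathcal C|\le(\mathcal M+\mathcal N)/\sqrt2 ,\tag{A.6}$$
so (A.5) is at least $(1-2^{-1/2})\int\mathcal O\,dr\,dx$.

The last integral controls $\int|V|^2dr\,dx$. The components $\chi$ and $Z-3x\chi$ are bounded by $\mathcal N$, since $(Z-3x\chi)_x=\vartheta-3\chi$. The components $w$ and $a$ are bounded by the radial terms, using the Hardy inequality
$$\int_\ell^\infty Wf^2dr\le4\int_\ell^\infty W(r-\ell)^2f_r^2\,dr$$
for non-decreasing $W$. Their weights $H_1^3/H_2$ and $H_1/H_2$ are comparable to non-decreasing functions.

It also controls the gradient. For a weight $W$ and $h=W^{1/2}f$, integration by parts gives
$$\int W|\nabla f|^2\ge\int|\nabla h|^2+\tfrac12h^2\Delta\ln W .$$
Each weight in (3.2) is a monomial in $R$ and $X$. The quantities $\Delta\ln R$, $\Delta\ln X$ and $|\nabla A|^2/R^2$ are all bounded by $(r^2-\ell^2x^2)^{-1}$. Hence the last term above, and the off-diagonal terms involving $\nabla A$, are bounded by $C\int|V|^2dr\,dx$. This proves (A.4).

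On the throat, (A.6) also shows that the odd part of $\mathcal L$ is non-negative, and vanishes only on constant $b$ and $w$. The even part consists of Jacobi operators along two hyperbolic geodesics. Each is non-negative, with only the constant translation along the geodesic in its kernel. The spectrum is discrete by (A.3). These are the properties of $\mathcal L$ used in Sec. 3.

**Proof of (L).** The scale $\sigma$ is bounded below by a multiple of the distance to a set of at most $n+1$ points. Hardy's inequality in $\mathbb R^3$ and (A.4) therefore give, on each background and with $\beta_0=0$,
$$\int\sigma^{-2}|V|^2\le C\|V\|\,\|LV\| .$$
Summing (A.3) over the balls, we obtain $\|V\|\le C\|LV\|$.

The same argument applies if we subtract from $L$ any non-negative multiple of a positive potential that is of order one in each rescaled chart. For a large multiple, the operator is invertible, as one sees by patching the local inverses of the triangular constant-coefficient systems in (A.2). By the method of continuity, $L$ itself is invertible on each background.

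Now let $\Phi$ be as in (L), and let $L_a$ be the operator of the background on the $a$th region. Identify variations of $\Phi$ with those of that background, using the isometries in the definition of closeness and a partition of unity. Then $L-L_a=O(d_*)$ there. Choose cut-offs with $\sum\zeta_a^2=1$ that vary slowly in the logarithm of the radius, so that $[L,\zeta_a]=O(1/K)$.

The operator $\sum\zeta_aL_a^{-1}\zeta_a$ is a left and right inverse of $L$ up to an error $O(d_*+1/K)$. This bound does not depend on the number of regions, since the norm is a sum of squares and the regions overlap only in pairs. So $L$ is invertible. Including the factor $(1+r)^{\beta_0}$ in (2.7) amounts to a conjugation that changes $L$ by $O(\beta_0)$, and is harmless for small $\beta_0$.

## B. Axes, horizon and infinity

Let $\Phi$ be a regular harmonic map, and write the two-dimensional part of (2.1) as $e^{2h}(d\xi^2+d\eta^2)$. At an interior point of a rod, substituting (2.4) into (2.3) shows that $h$ is smooth and even. It also shows that (2.5) is constant along an axis rod, and that $\gamma$ is constant along the horizon.

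At a junction, $h=\gamma+\frac12\ln[(\xi^2+\eta^2)/\tau]$. The singular terms in (2.3) cancel in $dh$, which is bounded. Differentiating (2.3) gives
$$(\partial_\rho^2+\partial_z^2)\gamma=-\tfrac14|\nabla\Phi|^2 .$$
By (2.4), $(\partial_\xi^2+\partial_\eta^2)h$ is then smooth and even. Thus the even extension of $h$ has a removable singularity at the origin, and is smooth there.

Next, (2.4) shows that $d\Omega^i$ and $(\rho/\tau)*d\chi$ are smooth one-forms, invariant under reflection across the boundary. Their components along the horizon vanish to second order on it. In particular, $\Omega^i$ is smooth and even, and constant on the horizon.

On an axis $\xi=0$, take $\partial/\partial\phi^1$ to be its orientation. The forms $\xi\,d\xi$ and $\xi^2d\phi^1$ are smooth in the Cartesian coordinate $\xi e^{i\phi^1}$. The condition $\kappa=1$ says that $f_1-e^{2h}$ is divisible by $\xi^2$. Hence
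$$e^{2h}d\xi^2+f_1\xi^2(d\phi^1)^2=e^{2h}\big(d\xi^2+\xi^2(d\phi^1)^2\big)+\frac{f_1-e^{2h}}{\xi^2}(\xi^2d\phi^1)^2$$
is smooth. So are all the other terms in (2.1), and the lapse is positive. Where two axes meet, the same argument applies in each plane of $\mathbb R^4$, provided their orientations have determinant $\pm1$.

On the horizon, the lapse vanishes linearly, with constant surface gravity $e^{-\gamma}>0$. In co-rotating angles, the preceding argument applies with Kruskal coordinates in place of Cartesian ones. The metric and $F$ therefore extend smoothly to a non-degenerate horizon, including its poles.

Finally, our maps differ from $\Phi_{\rm ref}$ at large $r$ by a variation of finite norm, and the dipole ring is asymptotically flat [12]. They therefore approach the Minkowski map $G={\rm diag}(r+z,\,r-z)$ at the rate $r^{-(1+\beta_0)/2}$, together with all rescaled derivatives. Integrating (2.3) along large semicircles shows that the two semi-infinite rods have the same $\kappa$. We set it to one using the additive constant in $\gamma$, and choose $\Omega^i$ to vanish at infinity.

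In Cartesian coordinates with radius $\varrho=\sqrt{2r}$, the metric then differs from that of five-dimensional Minkowski space by $O(\varrho^{-1-\beta_0})$, and $F=O(\varrho^{-2-\beta_0})$, with the corresponding decay of derivatives. This is asymptotic flatness in the usual sense, under which the ADM mass is well defined.
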